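\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\fd}{\overset{f.d.}{\longrightarrow}}

\title{\bf Stable limit theorems for additive functionals of non-reversible multidimensional diffusions}
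\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusions in $\R^d$ whose coefficients are asymptotically homogeneous up to a time change. We assume no reversibility, no rate of convergence of the coefficients and no estimate on the invariant measure. In the positive recurrent case we prove that asymptotically homogeneous additive functionals have $\alpha$-stable limits, $\alpha\in(0,2]$, and we determine $\alpha$ from the coefficients. We also prove the corresponding averaging theorem: a slow variable driven by the diffusion converges to a Markov process whose jumps are computed along the excursions of a self-similar diffusion. In the null recurrent case we obtain a multidimensional analogue of the integrated Bessel process.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification:} 60J60, 60F05, 60G52.

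\noindent\textit{Keywords and phrases: Non-reversible diffusions, Additive functionals, Stable processes, Excursions, Averaging, Fractional diffusion limit.}

\section{Introduction and main result}

Let $d\geq2$ and let $(V_t)_{t\geq0}$ be the diffusion in $\R^d$ given by
\begin{equation}\label{SDE}
V_t=x+\int_0^t b(V_s)\dr s+\int_0^t\sigma(V_s)\dr B_s,
\end{equation}
where $b$ and $\sigma$ are continuous and $a=\sigma\sigma^*$ is everywhere positive definite. We ask when $\int_0^tf(V_s)\dr s$ has stable fluctuations, and what fixes their index. In dimension one, B\'ethencourt \cite{B} gave an answer in terms of the scale function and the speed measure. For $d\geq2$ the process is typically not reversible and its invariant measure is unknown. We show that the leading behavior of the coefficients at infinity is enough. Let $S$ be the unit sphere.

\begin{assumption}\label{Acoef}
There is a continuous function $w:\R^d\to(0,\infty)$ such that, uniformly in $z\in S$,
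$$w(Rz)\,a(Rz)\longrightarrow a_0(z),\qquad R\,w(Rz)\,b(Rz)\longrightarrow b_0(z)\qquad\text{as }R\to\infty,$$
with $a_0(z)$ positive definite. The number $\chi$ defined in \eqref{chi} is negative.
\end{assumption}

The function $w$ is a change of clock. The choice $w\equiv1$ corresponds to bounded noise and a drift of order $1/|x|$, and $w=(1+|x|^2)^{-1}$ to coefficients of linear growth. Let $Z$ be the diffusion, absorbed at $0$, with generator
$$L_0=\tfrac12\,a_0(x/|x|):\nabla^2+|x|^{-1}b_0(x/|x|)\cdot\nabla .$$
In the clock $\int|Z_s|^{-2}\dr s$, the direction $Z/|Z|$ is an elliptic diffusion on $S$. With $\varpi$ its invariant probability, we set
\begin{equation}\label{chi}
\chi=\int_S\Big(b_0(z)\cdot z+\tfrac12\operatorname{tr}a_0(z)-z\cdot a_0(z)z\Big)\varpi(\dr z).
\end{equation}
This is the mean drift of $\log|Z|$ in that clock.

\begin{remark}\label{Rchi}
If $w\equiv1$ and $V$ is positive recurrent, the condition $\chi<0$ is automatic.
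\end{remark}

\begin{proposition}\label{Pmu}
Suppose Assumption \ref{Acoef}. There is a unique $\theta>0$ for which $h(Z)$ is a local martingale for some continuous function $h$, positive off the origin and homogeneous of degree $\theta$. The process $V$ is Harris recurrent and, if $\mu$ is its invariant measure, the function
$$Q(R)=\int_{\{|x|>R\}}\frac{\mu(\dr x)}{|x|^2w(x)}$$
is finite and regularly varying with index $-\theta$.
\end{proposition}

Thus $\theta$ is given by $L_0h=0$, which is an eigenvalue problem on the sphere. In Subsection \ref{Sexc} we construct the excursion measure $\nn$ of $Z$. It is carried by continuous paths $(e_t)_{0\leq t\leq\zeta}$ from $0$ to $0$ which move like $Z$ once they have left the origin. We write $H=\sup_t|e_t|$ and normalize $\nn$ by
\begin{equation}\label{norm}
\nn\Big[\int_0^\zeta|e_t|^{-2}\one_{\{|e_t|>1\}}\dr t\Big]=1.
\end{equation}

\begin{assumption}\label{Af}
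The function $f:\R^d\to\R^k$ is Borel and bounded on compact sets. There are a continuous function $G:[1,\infty)\to(0,\infty)$, regularly varying with index $\kappa>0$, and a continuous function $f_0$ on $S$ such that
\begin{equation}\label{flim}
\frac{R^2\,w(Rz)f(Rz)}{G(R)}\longrightarrow f_0(z)\qquad\text{as $R\to\infty$, uniformly in }z\in S.
\end{equation}
We set $\alpha=\theta/\kappa$. If $\alpha>1$, in which case $f\in L^1(\mu)$, we require $\mu(f)=0$.
\end{assumption}

Extend $f_0$ as a homogeneous function of degree $\kappa-2$, and let $\Lambda$ be the law on $\R^k\setminus\{0\}$ of
$$I=\int_0^\zeta f_0(e_t)\dr t$$
under $\nn$. It is homogeneous of degree $-\alpha$. For $\alpha<2$, let $S^{(\alpha)}$ be an $\alpha$-stable process with L\'evy measure $\Lambda$, strictly stable if $\alpha\neq1$. Set
$$\rho(R)=\int_1^RG(r)^2Q(r)\frac{\dr r}{r},$$
so that $\rho(\infty)<\infty$ if $\alpha>2$ and $\rho(\infty)=\infty$ if $\alpha<2$. Finally choose $R_\epsilon\to\infty$, as $\epsilon\to0$, such that
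$$Q(R_\epsilon)\sim\epsilon\quad\text{if }\alpha<2,\qquad\qquad \rho(R_\epsilon)/G(R_\epsilon)^2\sim\epsilon\quad\text{if }\alpha=2.$$
Here is our main result. The arrow $\fd$ denotes convergence of finite-dimensional distributions as $\epsilon\to0$.

\begin{theorem}\label{Tmain}
Suppose Assumptions \ref{Acoef} and \ref{Af}, and suppose that $\mu$ is a probability. Set $A_t=\int_0^tf(V_s)\dr s$. The following holds for every starting point.
\begin{enumerate}[label=(\roman*)]
\item If $\rho(\infty)<\infty$, then $(\epsilon^{1/2}A_{t/\epsilon})_{t\geq0}\fd W$, a possibly degenerate Brownian motion.
\item If $\alpha=2$ and $\rho(\infty)=\infty$, then $(A_{t/\epsilon}/G(R_\epsilon))_{t\geq0}\fd W$, a Brownian motion with covariance $(\log2)^{-1}\nn[I\otimes I;\,1\leq H<2]$.
\item If $\alpha\in(0,2)\setminus\{1\}$, then $(A_{t/\epsilon}/G(R_\epsilon))_{t\geq0}\fd S^{(\alpha)}$.
\item If $\alpha=1$ and $w(x)=O(|x|^{\theta-2-\lambda})$ for some $\lambda>0$, there are deterministic vectors $\xi_\epsilon$ such that $(A_{t/\epsilon}/G(R_\epsilon)-\xi_\epsilon t)_{t\geq0}\fd S^{(1)}$.
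\item For $u\in\R^k$, $\Lambda$ charges the half-space $\{y:u\cdot y>0\}$ if and only if $u\cdot f_0$ is positive somewhere.
\end{enumerate}
\end{theorem}

In particular, when $f_0\not\equiv0$, the central limit theorem with the usual normalization holds if and only if $\rho(\infty)<\infty$.

The theorem also explains the observation in \cite{B} that the tail of $f$ under $\mu$ may give the wrong index. Suppose that $w(x)\sim|x|^{\beta-2}$ with $\beta<\theta$, so that $V$ needs a time of order $R^\beta$ to move by $R$ when it is at distance $R$. Then $\mu(|x|>R)$ is regularly varying with index $\beta-\theta$. If $f$ grows like $|x|^\gamma$, with $\gamma>0$ and $\gamma+\beta>0$, its tail suggests the index $(\theta-\beta)/\gamma$, whereas
$$\alpha=\frac{\theta}{\gamma+\beta}.$$

Central limit theorems for additive functionals are the first step towards the diffusion approximation of slow variables, as in Pardoux and Veretennikov \cite{PV}. Our second result is the stable counterpart of that approximation. Let now $f:\R^d\times\R^k\to\R^k$, and let $Y^\epsilon$ solve
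\begin{equation}\label{slow}
\frac{\dr}{\dr t}Y^\epsilon_t=\frac{f(V_{t/\epsilon},Y^\epsilon_t)}{\epsilon\,G(R_\epsilon)},\qquad Y^\epsilon_0=y_0 .
\end{equation}
With $G$ as above we put $F(x)=G(|x|\vee1)/(|x|\vee1)^2$.

\begin{assumption}\label{Aslow}
The function $f$ is Borel, of class $C^2$ in $y$, and $w(x)|\partial_y^if(x,y)|\leq CF(x)$ for $i=0,1,2$. The convergence \eqref{flim} holds uniformly in $(z,y)$, with a continuous limit $f_0(z,y)$. If $\alpha>1$, then $\mu(f(\cdot,y))=0$ for all $y$.
\end{assumption}

Given an excursion $e$, solve $\dot y_t=f_0(e_t,y_t)$ on $[0,\zeta]$ starting from $y$, and set
\begin{equation}\label{DI}
D(y)=y_\zeta-y,\qquad I(y)=\int_0^\zeta f_0(e_t,y)\dr t,\qquad I_2(y)=\iint_{0<s<t<\zeta}\partial_yf_0(e_t,y)f_0(e_s,y)\,\dr s\,\dr t .
\end{equation}

\begin{theorem}\label{Tslow}
Suppose Assumptions \ref{Acoef} and \ref{Aslow}, that $\mu$ is a probability, that $\rho(\infty)=\infty$ and that $\alpha\neq1$. Then $Y^\epsilon\fd Y$, the Markov process started from $y_0$ with generator
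\begin{align*}
\cA\phi(y)&=\nn\big[\phi(y+D(y))-\phi(y)-\one_{\{\alpha>1\}}\nabla\phi(y)\cdot I(y)\big]&&\text{if }\alpha<2,\\
\cA\phi(y)&=\frac1{\log2}\,\nn\big[\nabla\phi(y)\cdot I_2(y)+\tfrac12\nabla^2\phi(y):I(y)\otimes I(y);\ 1\leq H<2\big]&&\text{if }\alpha=2 .
\end{align*}
\end{theorem}

When the vector fields $f_0(z,\cdot)$ do not commute, the jump $D(y)$ depends on the order in which the excursion visits the different directions. This is why we must control whole excursions, and not only their integrals.

If $w\equiv1$, Proposition \ref{Pmu} shows that $\mu$ is finite when $\theta>2$ and infinite when $\theta<2$. In the second case, let $\bar Z$ be the continuous process obtained by concatenating the excursions of a Poisson point process with intensity $\dr s\otimes\nn$.

\begin{theorem}\label{Tnull}
Suppose Assumptions \ref{Acoef} and \ref{Af}, with $w\equiv1$, $\theta<2$ and $\alpha<1$. As $R\to\infty$,
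$$\Big(\frac{V_{R^2t}}{R},\ \frac1{G(R)}\int_0^{R^2t}f(V_s)\dr s\Big)_{t\geq0}\longrightarrow\Big(\bar Z_t,\ \int_0^tf_0(\bar Z_s)\dr s\Big)_{t\geq0}$$
in law, for the topology of locally uniform convergence.
\end{theorem}

The proofs use the coefficients only through an invariance principle at infinity, and they give a more general statement. Let $E\subset\R^d$ be a closed cone and $S=\{z\in E:|z|=1\}$. Let $(X,\PP_x)$ and $(Z,\bP_z)$ be continuous conservative strong Markov processes on $E$. We write $\tau_r$ for the hitting time of the sphere of radius $r$, $\tau_{r,r'}=\tau_r\wedge\tau_{r'}$, and $X^R_t=X_{R^2t}/R$.

\begin{assumption}\label{Agen}
The process $Z$ is absorbed at $0$, and the law of $(cZ_{t/c^2})_{t\geq0}$ under $\bP_z$ is $\bP_{cz}$. For all $0<r<r'$:
\begin{enumerate}[label=(\alph*)]
\item $Z$ is a.s. bounded and $\sup_{r<|z|<r'}\bE_z[\tau_{r,r'}]<\infty$.
\item From any $z\neq0$, $Z$ hits any nonempty open subset of $E\setminus\{0\}$ with positive probability.
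\item For $g$ bounded and Borel, $z\mapsto\bE_z[g(Z_{\tau_{r,r'}})]$ is continuous on $\{r<|z|<r'\}$.
\item If $R_n\to\infty$ and $x_n/R_n\to z$ with $r<|z|<r'$, then under $\PP_{x_n}$ the path $X^{R_n}$ stopped at its exit time $\tau_{r,r'}$, together with this time, converges in law to the same pair for $Z$ under $\bP_z$.
\item $\sup_{|x|\leq r}\E_x[\tau_r]<\infty$, and for some $\bar r>r$,
$$\sup_{|x|=|x'|=r}\big\|\PP_x(X_{\tau_{\bar r}}\in\cdot)-\PP_{x'}(X_{\tau_{\bar r}}\in\cdot)\big\|_{TV}<1 .$$
\end{enumerate}
\end{assumption}

\begin{theorem}\label{Tgen}
Suppose Assumption \ref{Agen}, let $w$ be positive and continuous, and define $V$ by $V_{C_t}=X_t$, where $C_t=\int_0^tw(X_s)\dr s$. Then Proposition \ref{Pmu}, Theorem \ref{Tmain}-(i)--(iv), Theorem \ref{Tslow} and Theorem \ref{Tnull} hold without Assumption \ref{Acoef}.
\end{theorem}

We do not treat the borderline case $\chi=0$, nor a feedback of the slow variable on the coefficients of $V$, except for the time change considered in Section \ref{Sapp}.

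\subsection*{References}

Gaussian limits for multidimensional diffusions are usually obtained from the Poisson equation, see Pardoux and Veretennikov \cite{PV} and the survey of Cattiaux, Chafa\"i and Guillin \cite{CCG}. Stable limits were proved by Jara, Komorowski and Olla \cite{JKO} for Markov chains when the tail of $f$ under $\mu$ gives the index, and by Mellet, Mischler and Mouhot \cite{MMM} for linear Boltzmann equations. The theorem of B\'ethencourt \cite{B}, which is our starting point, covers general one-dimensional diffusions. It extends work of Lebeau and Puel \cite{LP} and Fournier and Tardif \cite{FT1} on a kinetic model. The null recurrent regime of \cite{FT1} is left aside in \cite{B}. One-dimensional results in that regime are in Berger, B\'ethencourt and Tardif \cite{BBT}.

In higher dimension the closest results concern the kinetic Fokker--Planck equation, that is $f(v)=v$. Fournier and Tardif \cite{FT2} treat gradient forces for which the radial and angular variables separate, and they already describe the stable limit by excursions. Bouin and Mouhot \cite{BM}, Dechicha and Puel \cite{DP} and Dechicha \cite{D} use spectral methods. The first of these papers allows some non-reversible operators, and the last one allows non-symmetric equilibria. All start from a given equilibrium comparable to a power of $|v|$, and rely on weighted coercivity estimates for it. To our knowledge, Theorem \ref{Tmain} is the first result of this kind in which the equilibrium is unknown.

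For fast-slow systems driven by intermittent maps or billiards, stable averaging is due to Chevyrev, Friz, Korepanov and Melbourne \cite{CFKM}. The dependence of the limit on the path followed during a jump was shown in that setting by Chevyrev, Korepanov and Melbourne \cite{CKM}. We know of no earlier form of Theorem \ref{Tslow}.

Our method is to follow the law of the point where $X$ first hits a large sphere, from one scale to the next. The corresponding kernels converge to those of $Z$, and this alone forces regular variation, as in Poincar\'e's theorem on linear recurrences with converging coefficients. Related ratio arguments were used by Garban, Pete and Schramm \cite{GPS} in percolation, and limits under dilations by Pinchover \cite{Pin} for elliptic operators. The exponent $\theta$ is the analogue of those of Kesten \cite{Kes} and Baxendale and Stroock \cite{BS}. For regular variation and stable limits in asymptotically linear recursions see Cline \cite{Cl} and Mirek \cite{Mi}. For one-dimensional chains with drift of order $1/x$ see Denisov, Korshunov and Wachtel \cite{DKW}. Excursion measures and entrance laws of self-similar processes are studied in \cite{Riv,KRSY}. Formula \eqref{chi} and the cycle decomposition are Khasminskii's \cite{Kh}, and we sum over cycles by the classical perturbed test function method \cite{EK}.

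\subsection*{Plan of the paper}

Section \ref{Sprel} studies $Z$, proves a priori bounds and constructs the limiting objects. In Section \ref{Sproofs} we prove Theorem \ref{Tgen} and deduce the results on \eqref{SDE}. Examples are given in Section \ref{Sapp}.

\subsection*{Notations}

The total variation distance between probabilities is at most $1$. We write $\|\cdot\|_{\Lip}$ for the supremum norm plus the Lipschitz constant in the variable $y$. The space $\cW$ consists of continuous paths $e$ with a finite lifetime $\zeta$, constant after $\zeta$, with distance $\sup_t|e_t-e'_t|+|\zeta-\zeta'|$. The height of a path is $H=\sup_t|e_t|$. Constants $C$ may change from line to line. Until Subsection \ref{Sell} we work under Assumption \ref{Agen}.

\section{Preliminaries}\label{Sprel}

\subsection{Regular variation and moments}

Let $\varphi$ be positive, locally bounded and regularly varying. We use the following facts from \cite[Section 1.5]{BGT}. The ratio $\varphi(cR)/\varphi(R)$ converges locally uniformly in $c>0$. If the index is positive, then $\sum_{1\leq2^j\leq R}\varphi(2^j)\leq C\varphi(R)$ for large $R$. If it is negative, then $\sum_{2^j\geq R}\varphi(2^j)\leq C\varphi(R)$. If it is zero, then $\int_1^R\varphi(r)\dr r/r$ is slowly varying, and $\varphi(R)$ is negligible with respect to it.

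We also use Kac's inequality. If $U=\int_0^T\varphi(X_t)\dr t$, where $\varphi\geq0$ and $T$ is a hitting time, and if $\sup_x\E_x[U]\leq c$, then $\E_x[U^q]\leq q!\,c^q$ for all integers $q\geq1$. Hence $\E_x[U^q]\leq C_qc^q$ for all real $q>0$. Truncations in weak limits are removed by \cite[Theorem 3.2]{Bil}.

\subsection{Hitting large spheres}

For $0<|z|<R$ and $g$ bounded and Borel on $S$, set
$$K_Rg(z)=\bE_z\big[g(Z_{\tau_R}/R);\ \tau_R<\infty\big].$$
The Markov property and scaling give $K_{RM}=K_RK_M$ for $M>1$.

\begin{lemma}\label{Leig}
There are $\theta>0$, a continuous function $h>0$ on $S$ and a probability $\nu$ on $S$ such that, for every bounded Borel $g$,
\begin{equation}\label{cramer}
M^\theta K_Mg\longrightarrow h\,\nu(g)\qquad\text{uniformly on $S$, as }M\to\infty .
\end{equation}
Moreover $K_Mh=M^{-\theta}h$ on $S$ and $\nu K_M=M^{-\theta}\nu$ for all $M>1$.
\end{lemma}

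\begin{proof}
\textit{Step 1: an eigenfunction.} For $r<|z|<r'<R$ we have $K_Rg(z)=\bE_z[K_Rg(Z_{\tau_{r,r'}})]$, so $K_R$ is strong Feller by (c). A product of two strong Feller sub-Markov kernels is continuous in total variation \cite[Chapter 1, Theorem 5.10]{Rev}. Hence so is $z\mapsto K_R(z,\cdot)$, and $K_2$ is a compact positive operator on $C(S)$. By (b), $\min_SK_21>0$, so its spectral radius is positive. We write this radius as $2^{-\theta}$. The Krein--Rutman theorem gives a nonzero continuous $h\geq0$ with $K_2h=2^{-\theta}h$. We extend $h$ continuously to $E\setminus\{0\}$ by $h(z)=2^{n\theta}K_{2^n}h(z)$, for any $n\geq1$ with $2^n>|z|$.

\textit{Step 2: contraction.} Where $h(z)>0$, define the probability
$$\tilde K_n(z,\dr y)=2^{n\theta}K_{2^n}(z,\dr y)h(y)/h(z).$$
Choose a compact set $U\subset\{h>0,\ |z|<2\}$ with nonempty interior, so small that the measures $\tilde K_1(y,\cdot)$, $y\in U$, are within distance $1/2$ of each other. Let $T$ be its hitting time. For $z\in S$ and $n$ large, (b) gives $\bP_z(T<\tau_{2^n})>0$, and
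\begin{equation}\label{dom}
K_{2^n}(z,\cdot)\geq\bE_z\big[K_{2^n}(Z_T,\cdot);\ T<\tau_{2^n}\big].
\end{equation}
Integrating $h$ gives $h(z)>0$. So $\tilde K_1$ is a Markov kernel on $S$, with powers $\tilde K_n$, and the measures $\tilde K_n(y,\cdot)$, $y\in U$, remain within distance $1/2$. By \eqref{dom}, $\tilde K_n(z,\cdot)$ dominates a positive multiple of a mixture of them. Two such mixtures are not mutually singular. Hence, for all $z,z'\in S$, we have $\|\tilde K_n(z,\cdot)-\tilde K_n(z',\cdot)\|_{TV}<1$ for large $n$. This distance is continuous in $(z,z')$ and nonincreasing in $n$. By compactness its supremum is less than $1$ for some $n$. Therefore $\tilde K_1$ is uniformly ergodic. After multiplying $h$ by a constant, this gives \eqref{cramer} along $M=2^n$, and $\nu(h)=1$.

\textit{Step 3: all radii.} The eigenspace of $K_2$ for $2^{-\theta}$ is now spanned by $h$. As $K_c$ commutes with $K_2$, we get $K_ch=\lambda(c)h$ for $c>1$. The function $\lambda$ is positive, bounded and multiplicative, so $\lambda(c)=c^{-\theta}$. Writing $M=c2^n$ with $1<c\leq2$ gives \eqref{cramer}. Applying \eqref{cramer} to $K_cg$ gives $\nu K_c=c^{-\theta}\nu$. Finally $K_M1\to0$ by (a), so $\theta>0$.
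\end{proof}

By scaling, the extension of $h$ is homogeneous of degree $\theta$, the process $h(Z_{t\wedge\tau_R})$ is a martingale, and
\begin{equation}\label{twosided}
C^{-1}(|z|/R)^\theta\leq\bP_z(\tau_R<\infty)\leq C(|z|/R)^\theta,\qquad |z|\leq R .
\end{equation}

\subsection{Returning from infinity}

We fix $s=2\theta/3$.

\begin{lemma}\label{Lret}
There is $r_0\geq1$ such that, for all $|x|\geq r_0$, $\tau_{r_0}$ is $\PP_x$-a.s. finite and
\begin{equation}\label{ret}
\PP_x(\tau_R<\tau_{r_0})\leq C(|x|/R)^s\quad(R\geq|x|),\qquad\E_x\int_0^{\tau_{r_0}}\one_{\{|X_t|\leq R\}}\dr t\leq CR^2\quad(R>0).
\end{equation}
The same statements hold for $Z$ with $r_0=0$.
\end{lemma}

\begin{proof}
By \eqref{twosided} we can fix $M$ such that $\bE_z|Z_{\tau_{1/M,M}}|^s\leq M^{-s}+CM^{s-\theta}\leq1/4$ on $S$. By (a) we can fix $t_0$ such that $\bP_z(\tau_{1/(2M),2M}\geq t_0)\leq1/4$ for $1/M\leq|z|\leq M$. By (d) and compactness there is $r_0$ such that, for $R\geq r_0$,
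$$\sup_{|x|=R}\E_x|X_{\tau_{R/M,MR}}|^s\leq R^s/2,\qquad\sup_{R/M\leq|x|\leq MR}\PP_x(\tau_{R/M,MR}\geq t_0R^2)\leq1/2 .$$
Iterating the second bound gives $\E_x[\tau_{R/M,MR}]\leq2t_0R^2$ on this annulus.

Cut the path into steps: $T_0=0$, and $T_{i+1}$ is the first time after $T_i$ at which $|X|$ has been multiplied or divided by $M$. The first bound gives
\begin{equation}\label{steps}
\sum_{i\geq0}\E_x\big[|X_{T_i}|^s;\ T_i<\tau_{r_0}\big]\leq2|x|^s .
\end{equation}
So finitely many steps begin before $\tau_{r_0}$, and $\tau_{r_0}<\infty$. If $\tau_R<\tau_{r_0}$, one of them begins at a radius at least $R/M$, and \eqref{steps} gives the first inequality in \eqref{ret}.

To bound the time spent in a shell $\{R\leq|x|\leq2R\}$ with $R\geq r_0$, we may start in the shell. A step which meets it begins at a radius between $R/M$ and $2MR$, so its mean duration is at most $CR^2$. By \eqref{steps} the mean number of such steps is bounded. Summing over dyadic shells gives the second inequality.

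For $Z$ the argument applies to every $r_0>0$, with the same constants. We let $r_0\to0$. Since $Z$ is bounded, the second inequality shows that $\tau_0<\infty$.
\end{proof}

For $z\in S$ and $R\geq r_0$, set $K^R_Mg(z)=\E_{Rz}[g(X_{\tau_{MR}}/(MR));\ \tau_{MR}<\tau_{r_0}]$.

\begin{lemma}\label{Lconv}
If $R_n\to\infty$ and $x_n/R_n\to z\neq0$, then under $\PP_{x_n}$ the path $X$ stopped at $\tau_{r_0}$ and rescaled by $R_n$ converges in law in $\cW$ to $Z$ stopped at $\tau_0$, under $\bP_z$. For $M>1$ and $g\in C(S)$, $K_M^Rg\to K_Mg$ uniformly on $S$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Take $r$ small and $r'$ large. By \eqref{ret}, outside an event of probability at most $C(|z|/r')^s+Cr^{s/2}$, the rescaled path hits radius $r$ before $r'$ and afterwards stays below radius $\sqrt r$. Stopping it at $\tau_{r,r'}$ then moves it by at most $2\sqrt r$. It also shortens it by at most the time spent in the ball of radius $\sqrt r$, whose mean is at most $Cr$. The same holds for $Z$, so the first claim follows from (d).

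For the second claim take $|x_n|=R_n$ and $r'=M$. Paths which hit radius $r$ and then radius $M$ have probability at most $Cr^s$. So (d) gives $K_M^{R_n}g(x_n/R_n)\to K_Mg(z)$. Since $K_Mg$ is continuous and $S$ is compact, the convergence is uniform.
\end{proof}

\subsection{The excursion measure and the limiting processes}\label{Sexc}

Let $\nu_r$ be $r^{-\theta}$ times the image of $\nu$ under $z\mapsto rz$. By Lemma \ref{Leig}, if $Z$ starts with law $\nu_r$, it hits the sphere of radius $r'>r$ with law $\nu_{r'}$. Kolmogorov's extension theorem therefore gives a $\sigma$-finite measure $\nn$ on sequences of paths, indexed by the integers $j$ up to some last one. The $j$-th path runs from radius $2^j$ to radius $2^{j+1}$ or $0$, and the paths of index at least $j$ form a trajectory of $Z$ started with law $\nu_{2^j}$.

Let $\ell_j$ be the total time spent in $\{2^{j-1}<|z|\leq2^j\}$. Lemma \ref{Lret} and Kac's inequality give
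\begin{equation}\label{shellZ}
\nn[\ell_j^q]\leq C_q\,4^{jq}\,2^{-j\theta},\qquad j\in\mathbb Z,\ q>0 .
\end{equation}
Thus, for every $\kappa>0$, $\sum_{j\leq0}2^{j(\kappa-2)}\ell_j$ belongs to $L^q(\nn)$ for large $q$. With $\kappa=2$ we see that the pieces can be glued into a continuous path from $0$ to $0$ with finite lifetime. After $\tau_r$, this path is $Z$ started with law $\nu_r$. This property for all $r$ characterizes $\nn$, so the image of $\nn$ under $e\mapsto(ce_{t/c^2})_t$ is $c^\theta\nn$. The left side of \eqref{norm} is positive, and finite by \eqref{shellZ}. We multiply $\nn$ by the constant $c_0$ which makes it $1$. By scaling,
\begin{equation}\label{tailJ}
\nn(H\geq r)=c_0r^{-\theta},\qquad\nn(J>r)=c_1r^{-\alpha},\qquad\text{where }J=\int_0^\zeta|e_t|^{\kappa-2}\dr t,
\end{equation}
with $c_1<\infty$. In the same way $\Lambda$ is homogeneous of degree $-\alpha$ and finite away from $0$.

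Assumption \ref{Af} is the case of Assumption \ref{Aslow} in which $f$ does not depend on $y$, so we work with the latter. By interpolation, \eqref{flim} also holds for $\partial_yf$. Moreover $\|f_0(z,\cdot)\|_{\Lip}+\|\partial_yf_0(z,\cdot)\|_{\Lip}\leq C|z|^{\kappa-2}$. Gronwall's lemma and Taylor's formula give
\begin{equation}\label{ode}
\begin{gathered}
|D|+\|I\|_{\Lip}\leq CJ,\qquad\|I_2\|_{\Lip}\leq CJ^2,\\
\|D\|_{\Lip}\leq C_LJ,\qquad\|D-I\|_{\Lip}\leq C_LJ^2,\qquad|D-I-I_2|\leq C_LJ^3\qquad\text{on }\{J\leq L\}.
\end{gathered}
\end{equation}

Let $\alpha<2$ and $L\geq1$. Put $\iota=0$ if $\alpha<1$, $\iota=\one_{\{J\leq1\}}$ if $\alpha=1$, and $\iota=1$ if $\alpha>1$. Define
\begin{equation}\label{AL}
\cA_L\phi(y)=\nn[\Psi(y)],\qquad\Psi(y)=\big(\phi(y+D(y))-\phi(y)\big)\one_{\{J\leq L\}}-\iota\,\nabla\phi(y)\cdot I(y).
\end{equation}
This is the generator of the stochastic equation with compensated jumps $D\one_{\{J\leq L\}}$ and drift $\nn[D\one_{\{J\leq L\}}-\iota I]$. By \eqref{tailJ} and \eqref{ode}, the jumps are bounded, the jump coefficient is bounded and Lipschitz in $L^2(\nn)$, and the drift is bounded and Lipschitz. So the equation has a unique solution, and the martingale problem on $C_c^\infty$ is well posed \cite{Ku}. The process $Y$ is obtained by inserting the jumps with $J>L$, which arrive at the finite rate $c_1L^{-\alpha}$. If $f$ does not depend on $y$, then $D=I$ and $Y-y_0$ is $S^{(\alpha)}$, up to a linear drift when $\alpha=1$.

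For $\alpha=2$, $J$ has moments of all orders on $\{1\leq H<2\}$. So the drift of $\cA$ is bounded and Lipschitz, and so is $y\mapsto I(y)\one_{\{1\leq H<2\}}$ in $L^2(\nn)$. The map $T\mapsto(T^*T)^{1/2}$ is Lipschitz for the Hilbert--Schmidt norm \cite{AY}. Hence the diffusion matrix has a bounded Lipschitz square root, and this martingale problem is well posed too.

\section{Main proofs}\label{Sproofs}

We cut $X$ into cycles in Subsection \ref{Scyc} and show in Subsection \ref{Slarge} that the large ones are distributed according to $\nn$. Subsection \ref{Ssum} shows that the dependence between cycles is negligible. We then treat the different regimes, and return to \eqref{SDE} in Subsection \ref{Sell}.

\subsection{Cycles}\label{Scyc}

Let $r_0$ be given by Lemma \ref{Lret}, and let $r_1$ be the radius associated with $r_0$ by (e). A \textit{cycle} starts on the sphere of radius $r_0$, runs until radius $r_1$, and ends at the next return to radius $r_0$. After a finite initial time, $X$ is a succession of cycles $e_1,e_2,\dots$. Let $x_{j-1}$ and $x_j$ be the endpoints of $e_j$. By (e), the kernel $P$ of the chain $(x_j)$ contracts total variation. So it has an invariant probability $\pi$, and $\|P^j(x,\cdot)-\pi\|_{TV}\leq\varrho^j$ for some $\varrho<1$.

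Under $\PP_\pi$ the sequence of cycles is stationary and exponentially $\varphi$-mixing. The sequences under $\PP_x$ and $\PP_\pi$ can be coupled so as to agree from some finite index on. For a set $\Gamma$ of cycles and a finite set $\mathcal I$ of indices,
\begin{equation}\label{union}
\PP_x(e_j\in\Gamma\text{ for some }j\in\mathcal I)\leq|\mathcal I|\,\PP_\pi(e_1\in\Gamma)+C\sup_{|x'|=r_0}\PP_{x'}(e_1\in\Gamma).
\end{equation}
From now on $H$ and $\zeta$ denote the height and the duration of the first cycle.

Since $w$ is locally bounded from below, $C_t\to\infty$ and $V$ is defined for all times. By Khasminskii's construction \cite[Chapter 4]{Kh}, an invariant measure of $V$ is
\begin{equation}\label{mu}
\mu(\varphi)=\frac1m\,\E_\pi\int_0^\zeta(w\varphi)(X_t)\dr t .
\end{equation}
Here $m=\E_\pi[C_\zeta]$ if this is finite, and $m=1$ otherwise. By the ergodic theorem and the coupling, $V$ spends an infinite time in every set of positive measure, from every starting point. So $V$ is Harris recurrent and $\mu$ is unique up to a factor. If $\mu$ is finite, the number $N_t$ of cycles completed by $V$ at time $t$ satisfies
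\begin{equation}\label{lln}
N_t/t\longrightarrow1/m\qquad\text{a.s.}
\end{equation}

For $j\geq1$ let $\ell_j$ be the time spent by $X$ in $\{2^{j-1}<|x|\leq2^j\}$ during the first cycle, and let $\ell_0$ be the time spent in the unit ball. Kac's inequality, (e), \eqref{ret} and the strong Markov property give, for $|x|=r_0$ and $q>0$,
\begin{equation}\label{shell}
\E_x[\ell_j^q]\leq C_q\,4^{jq}\,\PP_x(H\geq2^{j-1}),\qquad\PP_x(H\geq R)\leq CR^{-s}.
\end{equation}

\subsection{Large cycles}\label{Slarge}

Set $p(R)=\PP_\pi(H\geq R)/c_0$. This is positive, because otherwise $\tau_R$ would be infinite under $\PP_\pi$, contrary to (e).

\begin{proposition}\label{Pcore}
The function $p$ is regularly varying with index $-\theta$. For $\delta>0$, consider the part of the first cycle after $\tau_{\delta R}$, rescaled by $R$. Its law under $p(R)^{-1}\PP_\pi(\,\cdot\,;H\geq\delta R)$ converges weakly in $\cW$ to the law of the part of $e$ after $\tau_\delta$ under $\nn(\,\cdot\,;H\geq\delta)$.
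\end{proposition}

\begin{proof}
For $R\geq r_1$, let $\eta_R(g)=\E_\pi[g(X_{\tau_R}/R);H\geq R]$. The strong Markov property gives $\eta_{MR}=\eta_RK_M^R$. Since $\eta_R(1)\leq\eta_R(h)/\min_Sh$, Lemma \ref{Lconv} yields, for $g\in C(S)$,
$$\limsup_{R\to\infty}\Big|\frac{M^\theta\eta_{MR}(g)}{\eta_R(h)}-\nu(g)\Big|\leq\frac{\|M^\theta K_Mg-h\nu(g)\|_\infty}{\min_Sh}.$$
The right side tends to $0$ as $M\to\infty$, by \eqref{cramer}. We compare this estimate for $(M,g)$ and $(M,1)$, and then for $(cM,1)$ and $(M,1)$. The factor $\eta_R(h)$ cancels, and upper and lower limits in $R$ are unchanged when $R$ is replaced by $MR$. Letting $M\to\infty$, we obtain
\begin{equation}\label{ratio}
\frac{\eta_R(g)}{\eta_R(1)}\longrightarrow\nu(g),\qquad\frac{\eta_{cR}(1)}{\eta_R(1)}\longrightarrow c^{-\theta}.
\end{equation}
The second limit is the first claim. The second claim follows from \eqref{ratio}, the strong Markov property at $\tau_{\delta R}$ and Lemma \ref{Lconv}.
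\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmu}]
Harris recurrence and the existence of $h$ have been proved. If $\theta'>0$ has the same property as $\theta$, optional stopping at $\tau_0\wedge\tau_R$ gives \eqref{twosided} with $\theta'$, so $\theta'=\theta$.

By \eqref{mu}, $mQ(R)=\E_\pi[U_R]$, where $U_R=\int_0^\zeta|X_t|^{-2}\one_{\{|X_t|>R\}}\dr t$. This is the functional in \eqref{norm} evaluated on the rescaled cycle. The functional is $\nn$-a.e. continuous, since by scaling the excursion spends no time on the unit sphere. By \eqref{shell} and Minkowski's inequality, $\E_\pi[U_R^2]^{1/2}\leq C\sum_{2^j\geq R}p(2^{j-1})^{1/2}\leq Cp(R)^{1/2}$. This gives the uniform integrability needed to apply Proposition \ref{Pcore}, whence
\begin{equation}\label{pQ}
mQ(R)\sim p(R).
\end{equation}
In particular $Q$ is regularly varying with index $-\theta$.
\end{proof}

We now turn to functionals of a cycle. Set
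$$\cJ(R)=\int_0^\zeta F(X_t)\one_{\{|X_t|\leq R\}}\dr t,\qquad J^R=\cJ(\infty)/G(R).$$
Define $D^R$, $I^R$ and $I_2^R$ as in \eqref{DI}, with the vector field $w(X_t)f(X_t,y)/G(R)$ in place of $f_0(e_t,y)$. They satisfy \eqref{ode} with $J^R$ in place of $J$. For $R=R_\epsilon$, $D^R(y)$ is exactly the displacement of $Y^\epsilon$ during a cycle which it begins at $y$.

\begin{lemma}\label{Lmom}
The following bounds hold, the first two for large $R$.
\begin{enumerate}[label=(\roman*)]
\item If $q\geq1$ and $q>\alpha$, then $\E_\pi[\cJ(R)^q]\leq Cp(R)G(R)^q$.
\item If $q>0$, then $\E_\pi[\cJ(\infty)^q;\,R\leq H<2R]\leq Cp(R)G(R)^q$.
\item If $c>0$, then $\limsup_{R\to\infty}\PP_\pi(J^R>c)/p(R)\leq Cc^{-\alpha}$.
\item If $0<q\leq1$ and $q<2\alpha/3$, then $\sup_{|x|=r_0}\E_x[\cJ(\infty)^q]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cJ(R)\leq C\sum_{1\leq 2^j<2R}G(2^j)4^{-j}\ell_j$. For $q\geq1$, \eqref{shell} gives
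\begin{equation}\label{mink}
\E_\pi[\cJ(R)^q]^{1/q}\leq C\sum_{1\leq2^j<2R}G(2^j)\,p(2^j)^{1/q}.
\end{equation}
The function $Gp^{1/q}$ has positive index when $q>\alpha$, which proves (i). Item (ii) follows from (i), used with a large exponent, and H\"older's inequality. For (iii), take $R'=c^{1/\kappa}R$, bound the probability by $\PP_\pi(H\geq R')+\PP_\pi(\cJ(R')>cG(R))$ and use (i). For (iv), subadditivity and \eqref{shell} give the bound $C\sum_jG(2^j)^q2^{-js}$, and $q\kappa<s$.
\end{proof}

If $\alpha>1$, summing (ii) over dyadic scales gives
\begin{equation}\label{big}
\E_\pi[\cJ(\infty);\,H\geq R]\leq Cp(R)G(R).
\end{equation}
In particular $f(\cdot,y)\in L^1(\mu)$, and by \eqref{mu} the centering condition means that $\E_\pi[I^R(y)]=0$.

\begin{lemma}\label{Lfun}
Let $\delta>0$ and $y_R\to y$. Under $p(R)^{-1}\PP_\pi(\,\cdot\,;H\geq\delta R)$, the law of
$$\big(H/R,\ J^R,\ I^R(y_R),\ I_2^R(y_R),\ D^R(y_R)\big)$$
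converges weakly to that of $(H,J,I(y),I_2(y),D(y))$ under $\nn(\,\cdot\,;H\geq\delta)$.
\end{lemma}

\begin{proof}
Let $\eta<\delta$. Multiply $F$ and the vector field by a continuous cutoff in the rescaled position, equal to $0$ on $\{|z|\leq\eta\}$ and to $1$ on $\{|z|\geq2\eta\}$. Do the same under $\nn$. The modified variables depend only on the path after it hits radius $\eta$. In rescaled variables the modified integrands converge locally uniformly, by \eqref{flim}. By Gronwall's lemma the modified variables converge along every convergent sequence of paths in $\cW$. So Proposition \ref{Pcore} proves the claim for them.

By Gronwall's lemma again, the cutoff changes each variable by at most $Ce^{CJ^R}\cJ(2\eta R)/G(R)$. The variables $J^R$ are tight under the above measures by Lemma \ref{Lmom}-(iii). By Lemma \ref{Lmom}-(i), for $c>0$ and $q$ large,
$$\limsup_{R\to\infty}\frac{\PP_\pi(\cJ(2\eta R)>cG(R))}{p(R)}\leq Cc^{-q}\eta^{q\kappa-\theta},$$
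which vanishes with $\eta$. Under $\nn$, the modified variables converge a.e. as $\eta\to0$, because $J<\infty$.
\end{proof}

\subsection{Summing over cycles}\label{Ssum}

In the next lemma $n$ is a real parameter tending to infinity. The operator $\mathcal B$ is the generator of a stochastic equation with bounded jumps and bounded Lipschitz coefficients, as in Subsection \ref{Sexc}.

\begin{lemma}\label{Lsum}
Let $Y^n_j=Y^n_{j-1}+D_n(e_j,Y^n_{j-1})$, where $Y^n_0$ is determined before the first cycle and tends to $y_0$ in probability. Set $\delta_n=\sup_{|x|=r_0}\E_x\|D_n(e_1,\cdot)\|_{\Lip}$. Suppose that $n\delta_n^2\to0$ and that, for $\phi\in C_c^\infty$,
\begin{equation}\label{gen}
n\,\E_\pi\big[\phi(y+D_n(e_1,y))-\phi(y)\big]\longrightarrow\mathcal B\phi(y)\qquad\text{uniformly in }y .
\end{equation}
Then, for any starting point of $X$, $(Y^n_{\lfloor nt\rfloor})_{t\geq0}$ converges in law in the Skorokhod space to the process with generator $\mathcal B$ started from $y_0$.
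\end{lemma}

\begin{proof}
Let $\psi(x,y)=\E_x[\phi(y+D_n(e_1,y))-\phi(y)]$ and $\bar\psi(y)=\int\psi(x,y)\pi(\dr x)$. Then $\|\psi(x,\cdot)\|_{\Lip}\leq C\delta_n$. Let $u=\sum_{i\geq0}P^i(\psi-\bar\psi)$, where $P$ acts on $x$. By uniform ergodicity, $\|u(x,\cdot)\|_{\Lip}\leq C\delta_n$ and $u-Pu=\psi-\bar\psi$. Given the past, with $(x_j,Y_j^n)=(x,y)$, the mean increment of $\phi(Y^n_j)+u(x_j,Y^n_j)$ is
$$\bar\psi(y)+\E_x\big[u(x_1,y+D_n(e_1,y))-u(x_1,y)\big]=\bar\psi(y)+O(\delta_n^2)=\frac{\mathcal B\phi(y)+o(1)}n,$$
uniformly in $(x,y)$. Hence
$$\phi(Y^n_{\lfloor nt\rfloor})-\int_0^t\mathcal B\phi(Y^n_{\lfloor nv\rfloor})\dr v$$
differs from a martingale by a term which tends to $0$ uniformly on bounded time intervals.

Take $\phi=\phi_1(\cdot/M)$, where $0\leq\phi_1\leq1$ and $\phi_1=1$ near $0$. Then $\|\mathcal B\phi\|_\infty\to0$ as $M\to\infty$, so optional stopping gives compact containment. Tightness follows from \cite[Theorems 3.9.1 and 3.9.4]{EK}. Every limit point solves the martingale problem for $\mathcal B$, which is well posed.
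\end{proof}

\subsection{The L\'evy regime}

\begin{proof}[Proof of Theorem \ref{Tslow} for $\alpha<2$ and of Theorem \ref{Tmain}-(iii)-(iv)]
Let $R=R_\epsilon$ and $n=1/(m\epsilon)$. By \eqref{pQ}, $np(R)\to1$. Fix $L\geq1$.

\textit{Step 1: the generator.} Define $\Psi^R(y)$ as in \eqref{AL}, with $J^R,I^R,D^R$. We claim that
\begin{equation}\label{Psi}
n\,\E_\pi[\Psi^R(y)]\longrightarrow\cA_L\phi(y)\qquad\text{uniformly in }y .
\end{equation}
Both sides vanish outside a fixed compact set and $\cA_L\phi$ is continuous, so it is enough to consider $y_R\to y$. Take $q=1$ if $\alpha<1$ and $q=2$ otherwise. By \eqref{ode}, $|\Psi^R|\leq C(J^R)^q$. By Lemma \ref{Lmom}-(i), the cycles with $H<\delta R$ contribute at most $C\delta^{q\kappa-\theta}$ in the limit. The same holds under $\nn$.

On $\{H\geq\delta R\}$ we apply Lemma \ref{Lfun}, noting that $J$ has no atom under $\nn$. If $\alpha\leq1$, then $\Psi^R$ is bounded. If $\alpha>1$, then $|\Psi^R|\leq CJ^R$, which is uniformly integrable. Indeed the cycles with $H\geq MR$ contribute at most $CM^{\kappa-\theta}$ in the limit by \eqref{big}, and on $\{H<MR\}$ the second moment is bounded by Lemma \ref{Lmom}-(i). Letting $\delta\to0$ proves \eqref{Psi}.

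\textit{Step 2: summing, for $\alpha\neq1$.} Take $D_n=D^R\one_{\{J^R\leq L\}}$. Since $\E_\pi[I^R]=0$ when $\alpha>1$, \eqref{Psi} is \eqref{gen} with $\mathcal B=\cA_L$. Choose $q\leq1$ with $\alpha/2<q<2\alpha/3$. By \eqref{ode} and Lemma \ref{Lmom}-(iv),
\begin{equation}\label{delta}
\delta_n\leq C\sup_{|x|=r_0}\E_x[J^R\wedge1]\leq CG(R)^{-q},\qquad\text{so that}\qquad n\delta_n^2\leq R^{\theta-2q\kappa+o(1)}\longrightarrow0 .
\end{equation}
The displacement before the first cycle tends to $0$, so Lemma \ref{Lsum} applies. By \eqref{union} and Lemma \ref{Lmom}-(iii), the truncation affects one of the first $nT$ cycles with probability at most $CTL^{-\alpha}+o(1)$. It affects the limit before time $T$ with probability at most $CTL^{-\alpha}$. We let $L\to\infty$. The value of $Y^\epsilon$ at the end of cycle $\lfloor nt\rfloor$, as a process in $t$, thus converges to $Y$ in the Skorokhod space.

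\textit{Step 3: back to real time.} By \eqref{lln}, $N_{t/\epsilon}/n\to t$. Since $Y$ has no fixed discontinuity, the values of $Y^\epsilon$ at the ends of the cycles $N_{t/\epsilon}$ converge to $Y_t$ in finite-dimensional distributions. The unfinished cycle moves $Y^\epsilon$ by at most $C$ times its value of $J^R$. For $c,\eta>0$, \eqref{union} and Lemma \ref{Lmom}-(iii) give
$$\limsup_{\epsilon\to0}\PP_x\big(J^R(e_j)>c\text{ for some $j$ with }|j-nt|\leq\eta n\big)\leq C\eta c^{-\alpha}.$$
So this cycle is negligible. This proves Theorem \ref{Tslow} for $\alpha<2$, and Theorem \ref{Tmain}-(iii) is a special case.

\textit{Step 4: the case $\alpha=1$.} Here $f$ does not depend on $y$. Set $c_R=\E_\pi[I^R;J^R\leq1]$ and $D_n=I^R\one_{\{J^R\leq L\}}-c_R$. The bound \eqref{delta} remains valid. By Taylor's formula the left side of \eqref{gen} is $n\E_\pi[\Psi^R(y)]+O(nG(R)^{-2q})$. Steps 2 and 3 then show that $A_{t/\epsilon}/G(R)-N_{t/\epsilon}c_R$ converges to $S^{(1)}_t$ plus a linear drift. That drift can be included in $\xi_\epsilon$, so it remains to prove that $(N_{t/\epsilon}-nt)c_R\to0$ in probability.

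As $Gp$ is slowly varying, \eqref{mink} gives $|c_R|\leq Cp(R)+C\E_\pi[\cJ(R)]/G(R)\leq\epsilon^{1-o(1)}$. Let $d_j$ be the duration of the $j$-th cycle for $V$. The bound on $w$ and \eqref{shell} give $\E_\pi[d_1^r]^{1/r}\leq C\sum_j2^{j(\theta-\lambda)}p(2^j)^{1/r}$, which is finite for some $r\in(1,2)$. Truncate $d_1,\dots,d_l$ at $l^{1/r}$. This changes their sum with probability $o(1)$, and its mean by $O(l^{1/r})$. By exponential $\varphi$-mixing, the truncated sum has variance $O(l^{2/r})$. So $d_1+\dots+d_l-lm$ is of order at most $l^{1/r}$ in probability under $\PP_\pi$, and by coupling under $\PP_x$. Inverting, $N_{t/\epsilon}-nt$ is of order at most $\epsilon^{-1/r}$, which is enough.
\end{proof}

\subsection{The critical and diffusive regimes}

\begin{proof}[Proof of Theorem \ref{Tslow} for $\alpha=2$ and of Theorem \ref{Tmain}-(ii)]
Let again $R=R_\epsilon$ and $n=1/(m\epsilon)$. The function $G^2Q$ is slowly varying, so
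$$np(R)\sim\frac{G(R)^2Q(R)}{\rho(R)}\longrightarrow0,\qquad\frac n{G(R)^2}\sim\frac1{m\rho(R)}\longrightarrow0 .$$
Take $D_n=D^R\one_\Gamma$, where $\Gamma=\{H<R,\ J^R\leq1\}$. Lemma \ref{Lmom}-(iv) with $q=1$ gives $\delta_n\leq C/G(R)$, so $n\delta_n^2\to0$. On $\Gamma$, \eqref{ode} gives
$$\phi(y+D^R)-\phi(y)=\nabla\phi\cdot I^R+\Xi^R+O\big((J^R)^3\big),\qquad\Xi^R=\nabla\phi\cdot I_2^R+\tfrac12\nabla^2\phi:I^R\otimes I^R .$$
We have $\E_\pi[I^R]=0$. By \eqref{big} and Lemma \ref{Lmom}-(i), $\E_\pi[J^R;H\geq R]$ and $\E_\pi[(J^R)^3;H<R]$ are $O(p(R))$. Hence
$$\E_\pi[\phi(y+D_n)-\phi(y)]=\E_\pi[\Xi^R;\,H<R]+O(p(R)).$$
By Lemma \ref{Lfun}, with uniform integrability from Lemma \ref{Lmom}-(ii),
$$p(r)^{-1}\,\E_\pi[\Xi^r;\ r\leq H<2r]\longrightarrow(\log2)\,\cA\phi(y)\qquad\text{as $r\to\infty$, uniformly in $y$.}$$
Now $G(R)^2\Xi^R$ does not depend on $R$, and $\sum_{1\leq2^j\leq R}G(2^j)^2p(2^j)\sim m\rho(R)/\log2\to\infty$. Summing over dyadic $r$, and noting that one incomplete scale is negligible, we get
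$$\E_\pi[\Xi^R;\,H<R]=\frac{m\rho(R)}{G(R)^2}\big(\cA\phi(y)+o(1)\big).$$
This proves \eqref{gen} with $\mathcal B=\cA$. By \eqref{union}, with probability tending to $1$ the first $nT$ cycles all lie in $\Gamma$. We conclude by Lemma \ref{Lsum} and Step 3 above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}-(i)]
Let $\xi_j$ be the integral of $wf$ along $e_j$. Since $\rho(\infty)<\infty$, Lemma \ref{Lmom}-(i)-(ii) gives $\E_\pi[\cJ(\infty)^2]<\infty$. Also $\alpha\geq2$, so $\E_\pi[\xi_1]=0$, and $\psi(x)=\E_x[\xi_1]$ is bounded by Lemma \ref{Lmom}-(iv). Then $u=\sum_{i\geq0}P^i\psi$ is bounded. Under $\PP_\pi$ the variables $\xi_j+u(x_j)-u(x_{j-1})$ are stationary, ergodic, square integrable martingale differences. The invariance principle \cite[Theorem 18.3]{Bil} therefore applies to the partial sums of the $\xi_j$. The largest value of $\cJ(\infty)$ among $l$ cycles is $o(\sqrt l)$ in probability, so the unfinished cycle is negligible. We conclude by \eqref{lln} and the coupling.
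\end{proof}

\subsection{The null recurrent regime}

\begin{proof}[Proof of Theorem \ref{Tnull}]
Here $V=X$, and by coupling we may work under $\PP_\pi$. Since $\nn(\zeta>t)=Ct^{-\theta/2}$ with $\theta<2$, the lifetimes of the Poisson excursions are locally summable. Locally, only finitely many of them exceed a given height. So $\bar Z$ is well defined and continuous.

Fix $\eta>0$ and let $n=1/p(R)$. If the $j$-th cycle reaches radius $\eta R$, let $\hat e_j$ be its rescaled part after $\tau_{\eta R}$. Let $\Phi$ be a bounded continuous vector-valued function on $\cW$. Apply Lemma \ref{Lsum} to $D_n=\Phi(\hat e)\one_{\{H\geq\eta R\}}$. By \eqref{shell}, $n\delta_n^2\leq CnR^{-2s}\to0$. Proposition \ref{Pcore} gives \eqref{gen}, with a compound Poisson limit. Since $\Phi$ is arbitrary and the intensity measures converge weakly, the point process of the pairs $(j/n,\hat e_j)$ converges to that of the Poisson excursions taken after $\tau_\eta$.

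Fix $v>0$, and consider the first $\lfloor nv\rfloor$ rescaled cycles and the Poisson excursions with index at most $v$. In both paths, delete everything except the parts above, and glue these parts together. By the preceding paragraph, the closed graphs of the glued paths, with the point $(0,0)$ added, converge in law for the Hausdorff distance. The deletion moves a graph by at most $2\eta$ plus the deleted duration. This duration is at most the time spent in the ball of radius $\eta$. Its mean is at most $Cv\eta^{2-\theta}$ in the limit, by Lemma \ref{Lmom}-(i) with $G(R)=R^2$ and $q=1$, and by \eqref{shellZ}. Letting $\eta\to0$, the full graphs converge. For continuous paths this is convergence in $\cW$. As $v\to\infty$ the total duration tends to infinity, so $X^R$ converges to $\bar Z$ locally uniformly.

With the cutoff used in Lemma \ref{Lfun}, the integrals converge jointly with the paths. Over the first $\lfloor nv\rfloor$ cycles, the cutoff costs at most $Cv\eta^{\kappa-\theta}$ in mean in the limit, by Lemma \ref{Lmom}-(i) with $q=1$. The same holds for $\bar Z$ by \eqref{shellZ}. Since $\kappa>\theta$, we conclude by letting $\eta\to0$.
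\end{proof}

This completes the proof of Theorem \ref{Tgen}.

\subsection{Elliptic diffusions}\label{Sell}

\begin{proof}[Assumption \ref{Acoef} implies Assumption \ref{Agen}]
Let $X$ have diffusion matrix $wa$ and drift $wb$. These are bounded and continuous, and $wa$ is uniformly elliptic. So $X$ is a conservative strong Markov process \cite[Chapter 7]{SV}, and its time change in Theorem \ref{Tgen} is the solution of \eqref{SDE}.

The coefficients of $X^R$ converge to those of $L_0$ uniformly on annuli, and $Z$ crosses a sphere as soon as it hits it. So (d) follows from the stability of martingale problems \cite[Theorem 11.1.4]{SV}, after modifying the coefficients outside a large annulus. The bounds on mean exit times in (a) and (e) follow from ellipticity. Item (b) follows from the support theorem, since $\R^d\setminus\{0\}$ is connected. Item (c) and the second half of (e) follow from the H\"older estimate and the Harnack inequality of Krylov and Safonov \cite{KS}.

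It remains to see that $Z$ is bounded. Work in the clock $\int|Z_s|^{-2}\dr s$. By It\^o's formula, $\log|Z|$ is a martingale with bounded diffusion coefficient, plus the time integral of the integrand of \eqref{chi} evaluated at $Z/|Z|$. The direction is an elliptic diffusion on a compact connected manifold, so it is uniformly ergodic. Thus $t^{-1}\log|Z_t|\to\chi<0$. In the original clock, $Z$ is bounded and reaches $0$ continuously in finite time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}-(v)]
Necessity is clear. Suppose that $u\cdot f_0\geq c>0$ on a closed ball $U$ not containing $0$. For some $C_1$, with positive $\nn$-measure the excursion hits the concentric ball of half the radius before the integral of $|u\cdot f_0|$ exceeds $C_1$. For any $t$, it then stays in $U$ for a time $t$ with positive probability. By Lemma \ref{Lret} there is $C_2$ such that, from any point of $\partial U$, the remaining integral of $|u\cdot f_0|$ is at most $C_2$ with probability at least $1/2$. Taking $ct>C_1+C_2$ gives $\nn(u\cdot I>0)>0$.
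\end{proof}

\begin{proof}[Proof of Remark \ref{Rchi}]
Suppose that $\chi\geq0$. By uniform ergodicity there is a bounded function $\varphi$ on $S$ such that $\log|Z_t|+\varphi(Z_t/|Z_t|)-\chi t$ is a martingale in the above clock. Set $\log(1/r)=2\|\varphi\|_\infty+1$. Optional stopping gives $\bP_z(\tau_M<\tau_r)\geq1/\log(M/r)\geq2/M$ on $S$, for a large fixed $M$. The proof of (d) did not use the sign of $\chi$. So, for large $|x|$, $V$ reaches radius $M^j|x|$ before radius $r|x|$ with probability at least $M^{-j}$. From there it needs a mean time at least $cM^{2j}$ to come back. The mean hitting time of the ball of radius $r|x|$ is therefore infinite, and $V$ is not positive recurrent.
\end{proof}

\section{Applications}\label{Sapp}

\noindent\textbf{A kinetic model with anisotropic friction:} Let $M$ be a $d\times d$ matrix, and consider a particle with velocity
\begin{equation}\label{kin}
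\dr V_t=-\frac{MV_t}{1+|V_t|^2}\dr t+\dr B_t
\end{equation}
and position $A_t=\int_0^tV_s\dr s$. The force is a gradient only when $M$ is scalar. Here $w\equiv1$, $a_0=\mathrm{Id}$, $b_0(z)=-Mz$ and $G(R)=R^3$. Let $\lambda_-\leq\lambda_+$ be the extreme eigenvalues of the symmetric part of $M$. If $\lambda_->d/2-1$, then $\chi<0$. With $z=x/|x|$,
$$L_0|x|^q=q|x|^{q-2}\big((q+d-2)/2-z\cdot Mz\big).$$
Optional stopping and \eqref{twosided} then give
$$2\lambda_--d+2\leq\theta\leq2\lambda_+-d+2 .$$
The symmetry $v\mapsto-v$ makes centering unnecessary, and we obtain the following phases.
\begin{enumerate}[label=(\roman*)]
\item If $\theta>6$, the position satisfies the usual central limit theorem.
\item If $\theta=6$, it has a Brownian limit, with a possible slowly varying correction to the normalization.
\item If $2<\theta<6$, it converges to a symmetric, genuinely $d$-dimensional stable process of index $\theta/3$.
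\item If $\theta<2$, then $R^{-3}A_{R^2t}$ converges to $\int_0^t\bar Z_s\dr s$.
\end{enumerate}
For $M=\frac\beta2\mathrm{Id}$ we recover the index $(\beta+2-d)/3$ of \cite{FT2}. One may add any continuous force of size $o(1/|v|)$, centering the position when needed. In (iii) this leaves the limiting process unchanged, and affects the normalization only by a slowly varying factor. Such factors do occur: for the reversible diffusion with unit noise and density $|v|^{-\beta}\ell(|v|)$ at infinity, where $\beta>d$ and $r\ell'(r)/\ell(r)\to0$, we have $Q(R)\sim cR^{d-2-\beta}\ell(R)$.

\medskip\noindent\textbf{An inhomogeneous medium:} In the preceding model let $\theta\in(2,6)\setminus\{3\}$. Multiply the generator of the velocity by a collision frequency $c(y)$, which depends on the macroscopic position $y$. We take $c\in C^2_b$, bounded away from $0$. In the clock $\int c(Y_s)\dr s$, the position solves \eqref{slow} with $f(v,y)=v/c(y)$. So for $\phi$ bounded and continuous, the Laplace transform in time of the mean of $\phi$ at the particle's position is
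$$\E\int_0^\infty\exp\Big(-\lambda\int_0^t\frac{\dr s}{c(Y^\epsilon_s)}\Big)\frac{\phi(Y^\epsilon_t)}{c(Y^\epsilon_t)}\dr t .$$
Expanding the exponential for fixed $t$, we see that Theorem \ref{Tslow} gives its convergence to the resolvent of $c\cA$ applied to $\phi$. This is a fractional diffusion limit in which a jump follows the random curve $\dot y_t=e_t/c(y_t)$. For the linear Boltzmann equation, treated by Mellet \cite{Me}, jumps follow straight segments.

\medskip\noindent\textbf{Multiplicative noise:} Suppose that $b(Rz)/R\to b_0(z)$ and $a(Rz)/R^2\to a_0(z)$ uniformly on $S$, with $a_0$ positive definite and $\chi<0$. We take $w=(1+|x|^2)^{-1}$. Then $Q(R)\sim\mu(|x|>R)$, so $V$ is positive recurrent and the tail of $\mu$ is regularly varying with index $-\theta$. If $f$ is asymptotically homogeneous of degree $\gamma>0$, then $\alpha=\theta/\gamma$. In this example the tail of $f$ does give the index.

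\medskip\noindent\textbf{Oscillating coefficients:} Let $a$ be smooth, periodic and positive definite, and suppose that $b$ is continuous with $Rb(Rz)\to b_0(z)$ uniformly on $S$. Assumption \ref{Acoef} fails in general. Let $\bar a$ be the mean of $a$ under the invariant probability of $a:\nabla^2$ on the torus. The equations $\frac12a:\nabla^2\varphi_{ij}=a_{ij}-\bar a_{ij}$ have smooth periodic solutions. It\^o's formula for $R^{-2}\varphi_{ij}(V_{R^2t})$ shows that $\int_0^t(a-\bar a)(V_{R^2s})\dr s\to0$ as long as the rescaled path stays in an annulus. This gives (d), with $Z$ having coefficients $\bar a$ and $b_0$. If $\chi<0$ for this pair, the other items of Assumption \ref{Agen} are checked as in Subsection \ref{Sell}, and Theorem \ref{Tgen} applies with $w\equiv1$.

\medskip\noindent\textbf{Dimension one:} A recurrent one-dimensional diffusion with continuous coefficients and $\sigma>0$ is, in its natural scale, a time change of a Brownian motion $X$. Item (b) of Assumption \ref{Agen} fails, because $\R\setminus\{0\}$ is disconnected. But (b) served only to obtain $h$ and $\nu$, the bound \eqref{twosided} and the limits \eqref{ratio}. For Brownian motion these hold by symmetry and the gambler's ruin formula, with $\theta=1$, $h(z)=|z|$ and $\nu$ uniform on $\{-1,1\}$. With $G(R)=R^{1/\alpha}/\ell(R)$, condition \eqref{flim} is the asymptotic condition of \cite{B}. We thus recover the main theorem of that paper, apart from its explicit constants and the form of its extra hypothesis at $\alpha=1$. Theorem \ref{Tslow} holds for all the diffusions considered there.

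\end{document}
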